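\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\Q}{\bar Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp relaxation times for Hamiltonian dynamics on discrete spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

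\begin{document}
\maketitle

\begin{abstract}
We prove non-asymptotic convergence rates for the discrete Hamiltonian dynamics of Barboni, Grazzi and Zanella, whose speed-up had so far been inferred from scaling limits and simulations. For their hypercube target with $m$ free coordinates, the optimal relaxation time has order $m$ with a scalar momentum and $m^{3/2}$ with one momentum per coordinate. These are the conjectured orders. In worst-case total variation they are false, and optimally relaxing dynamics need exactly one more factor $\log m$. We also prove the conjectured scaling limit for the multi-dimensional momentum. On lattices we obtain the optimal square-root speed-up for all log-concave targets in dimension one, and for finely discretized log-concave targets in every dimension. Log-concavity alone is not enough: for some discrete Gaussians in the plane, no refreshment rate gains more than a constant factor.
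\end{abstract}

\section{Introduction}

\subsection{Ballistic speed-up in continuous spaces}
Adding a momentum to a reversible sampler can reduce its relaxation time to the square root. For a log-concave target on $\R^d$ with Poincar\'e constant $C_P$, the overdamped Langevin diffusion relaxes in time $C_P$. Well-tuned underdamped Langevin dynamics and randomized Hamiltonian Monte Carlo (HMC) relax in time $O(\sqrt{C_P})$ \cite{CLW,LW}. Lifting cannot give more than this \cite{CLP,EL24}.

\subsection{Hamiltonian dynamics in discrete spaces}
Barboni, Grazzi and Zanella \cite{BGZ} constructed an analogue of randomized HMC on any finite graph that carries a reversible generator $\Q$ and a direction on each edge. Their main evidence for a speed-up is \cite[Theorem 6.3]{BGZ}. It concerns a constrained hypercube with $m$ free coordinates and a scalar momentum, and shows that the Hamming weight and the momentum converge to a randomized HMC process on the time scale $m$.

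Weak convergence of a projection on bounded time intervals gives no upper bound on a mixing time. Three problems are left open in \cite[Table 1 and Section 9.2]{BGZ}:
\begin{enumerate}
\item[(i)] Is the mixing time $O(m)$ for a scalar momentum, and $O(m^{3/2})$ for one momentum per coordinate?
\item[(ii)] Does the second process have a Hamiltonian scaling limit on the time scale $m^{3/2}$?
\item[(iii)] Can the square-root lower bound on the relaxation time be matched by an upper bound?
\end{enumerate}

\subsection{Overview of the paper}
Section \ref{sec:setting} fixes the notation. Section \ref{sec:theory} gives an upper bound on the relaxation time $\trel$ that holds for every target (Theorem \ref{thm:flow}). To use it, one only has to construct a flow and a vector field on the discrete space.

Section \ref{sec:lattice} treats (iii) on lattices. For log-concave targets that are one-dimensional or finely discretized, the optimal relaxation time is $\sqrt{\trel(\Q)}$ up to dimension-free constants (Theorem \ref{thm:lattice}). The same statement for all log-concave targets is false in dimension two (Theorem \ref{thm:ridge}).

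Section \ref{sec:cube} treats (i) and (ii). For a momentum of dimension $d\in\{1,m\}$ and any refreshment rate $\gamma\ge m^{-2}$, Theorem \ref{thm:cube} shows that the full process satisfies
\[
\trel\asymp \gamma^{-1}+\min\{\gamma\, d\,m^2,\ m^2\}.
\]
Smaller rates give $\trel\gtrsim m^2$, so the optimum has order $m\sqrt d$. Theorem \ref{thm:limit} proves the conjectured scaling limit, for general product momenta. Theorem \ref{thm:tv} gives the logarithmic corrections in total variation.

\subsection{Comparison with earlier work}

\subsubsection{Bounds for discrete Hamiltonian dynamics}
The upper bound in \cite[Proposition 4.3]{BGZ} uses only the symmetric part of the generator, so on the hypercube it cannot go below order $m^2$. The lower bound in \cite[Proposition 4.5]{BGZ} has square-root form, with a constant that deteriorates with $d$. We know of no earlier ballistic upper bound for these dynamics.

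\subsubsection{Methods based on hypocoercivity}
Testing a kinetic equation against functions that are linear in the momentum is a standard idea \cite{DMS,AAMN,CLW,LW}, and resolvent versions appear in \cite{BFLS}. The closest general work is by Eberle and L\"orler \cite{EL26}. Using Wei's theorem \cite{Wei}, they identify $\trel$ with the inverse singular value gap \cite{Cha} of two independent copies of the process. They deduce a square-root speed-up for lifted walks on abelian groups. Dubail \cite{Dub} treats discrete-time lifts.

We also rely on Wei's theorem, but replace the second copy by the momentum flip. This adapts the argument by which H\'erau, Hitrik and Sj\"ostrand \cite{HHS} showed that small eigenvalues of kinetic operators are real. The step specific to our setting is the identity \eqref{eq:identity}, which lets the jumps absorb errors that are too large for the refreshment.

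\subsubsection{Methods based on homogenization}
The scaling limit is proved with a corrector \cite{PS}, along the lines suggested in \cite[Section 9.2]{BGZ}. The corrector turns out to be explicit, so no mixing estimate for the fast variables is needed.

\section{Discrete Hamiltonian dynamics}\label{sec:setting}

\subsection{Defining the dynamics}
Let $\pi$ be a positive probability on a finite set $\X$. Let $\Q$ be an irreducible $\pi$-reversible generator with set of directed edges $E$. Each edge has a direction $\sigma_{x,y}=-\sigma_{y,x}\in\{\pm e_1,\dots,\pm e_d\}$, and $E_i$ is the set of edges with direction $\pm e_i$. This covers the lattice, hypercube and categorical examples of \cite{BGZ}.

For a momentum density $\rho$ on $\R^d$ and a rate $\gamma\ge0$, the generator is $L=L^H+\gamma(\Pi-I)$, where $\Pi f(x)=\int f(x,p)\dd\rho(p)$ and
\[
L^Hf(x,p)=\sum_{y\ne x}\Q_{x,y}\big(-\sigma_{x,y}\cdot\nabla\log\rho(p)\big)_+\big(f(y,p)-f(x,p)\big)+\mu(x)\cdot\nabla_pf(x,p),
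\]
with $\mu(x)=\sum_{y\neq x}\Q_{x,y}\sigma_{x,y}$. The process $(X_t,P_t)$ preserves $\hat\pi=\pi\otimes\rho$ \cite[Section 2]{BGZ}. \emph{Except in Section \ref{sec:limit}, $\rho$ is the standard Gaussian.}

Unmarked norms and inner products are those of $L^2(\hat\pi)$, and $L^2_0$ denotes centred functions. We set
\[
\trel=\inf\{t:\|e^{tL}\|_{L^2_0\to L^2_0}\le e^{-1}\},\qquad
\tmix=\inf\{t:\sup_{x,p}\|\delta_{(x,p)}e^{tL}-\hat\pi\|_{\rm TV}\le\tfrac14\},
\]
and write $\bar t=\trel(\Q)$ for the inverse spectral gap of $\Q$. The constants $c,C$ and those implicit in $\lesssim$, $\asymp$, $O(\cdot)$ are universal in Section \ref{sec:theory}. Afterwards they depend only on the balancing function, unless stated otherwise.

\subsection{Discrete calculus}
For $\xi:E\to\R$, define
\[
\|\xi\|_{E_i}^2=\frac12\sum_{(x,y)\in E_i}\pi_x\Q_{x,y}\xi_{x,y}^2,\qquad
\dv_i\xi(x)=\sum_{y:(x,y)\in E_i}\Q_{x,y}\xi_{x,y},
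\]
and let $\|\xi\|_E^2$ and $\dv\xi$ be their sums over $i$. A \emph{flow} is an antisymmetric function on $E$. Put $(\nabla f)_{x,y}=f(y)-f(x)$ and
\[
\Q_if=\dv_i\nabla f,\qquad D_if=\tfrac12\dv_i\big((\sigma\cdot e_i)\nabla f\big).
\]
Reversibility gives $D_i^*=-D_i-\mu_i$, and $\langle\dv_i\theta,f\rangle=-\langle\theta,\nabla f\rangle_{E_i}$ for flows $\theta$. With $\bar R=\max_{x,i}\dv_i1(x)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|\dv_i\xi\|^2\le2\bar R\|\xi\|_{E_i}^2,\qquad \|D_if\|^2\le\bar R\|\nabla f\|_{E_i}^2.
\end{equation}

Let $\sC$ consist of the functions that are locally Lipschitz in $p$, with $f$ and $\nabla_pf$ of polynomial growth. It is a core for $L$. Indeed, the drift is bounded and the rates are Lipschitz, so $e^{tL^H}$ preserves compactly supported Lipschitz functions, by Duhamel's formula and Gronwall's lemma. These functions therefore form a core for $L^H$ and for its bounded perturbation $L$. Truncation shows that the domain contains $\sC$.

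On $\sC$ we have
\[
L=A+\frac12\sum_i|p_i|\Q_i+\gamma(\Pi-I),\qquad A=\sum_i(p_iD_i+\mu_i\partial_{p_i}).
\]
The operator $A$ is antisymmetric, since $\partial_{p_i}^*=p_i-\partial_{p_i}$. The other two terms are symmetric, with Dirichlet form
\[
\D(f)=-\langle f,Lf\rangle=\frac12\sum_i\E_\rho\big[|p_i|\,\|\nabla f\|_{E_i}^2\big]+\gamma\|f-\Pi f\|^2.
\]
For a flow $\eta$ that may depend on $p$, write $[\eta]^2=\sum_i\E_\rho[|p_i|\,\|\eta\|_{E_i}^2]$. If $\Pi F=0$, then
\begin{equation}\label{eq:dual}
|\langle f,F\rangle|\le\gamma^{-1/2}\|F\|\,\D(f)^{1/2},\qquad
\Big|\Big\langle f,\sum_ip_i\dv_i\eta\Big\rangle\Big|\le\sqrt2\,[\eta]\,\D(f)^{1/2}.
\end{equation}

\section{General bounds on the relaxation time}\label{sec:theory}

\subsection{Reduction to the singular value gap}
Let $\mathsf s=\inf\{\|Lf\|:f\in\sC\cap L^2_0,\ \|f\|=1\}$. The bound $\trel\ge(1-e^{-1})/\mathsf s$ holds for general Markov processes, but the converse does not \cite{EL26}. Here the converse holds up to the refreshment time.

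\begin{prop}\label{prop:flip}
For $\gamma>0$, we have $\trel\le11\max\{\gamma^{-1},\mathsf s^{-1}\}$.
\end{prop}

\begin{proof}
Wei's theorem \cite[Theorem 1.3]{Wei} states that a strongly continuous contraction semigroup on a complex Hilbert space, with generator $L$, satisfies
\[
\|e^{tL}\|\le e^{\pi/2-t\Psi},\qquad\Psi=\inf\{\|(L-\mathrm i\omega)f\|:\omega\in\R,\ \|f\|=1\}.
\]
We apply it on $L^2_0$. It suffices to show that $\Psi\ge\min\{\gamma/4,\mathsf s/3\}$.

Take a complex $f\in\sC\cap L^2_0$ with $\|f\|=1$ and $\eps:=\|(L-\mathrm i\omega)f\|\le\gamma/4$. The real part of $\langle(L-\mathrm i\omega)f,f\rangle$ gives $\gamma\|f-\Pi f\|^2\le\eps$. Let $\mathcal Rf(x,p)=f(x,-p)$. Since $\mathcal R\Pi=\Pi\mathcal R=\Pi$,
\[
\langle f,\mathcal Rf\rangle\ge1-2\|f-\Pi f\|^2\ge\tfrac12.
\]
The flip $\mathcal R$ anticommutes with $A$ and commutes with $L-A$. Hence $\mathcal RL$ is symmetric and $\langle Lf,\mathcal Rf\rangle$ is real. The imaginary part of $\langle(L-\mathrm i\omega)f,\mathcal Rf\rangle$ now gives $|\omega|\le2\eps$. Thus $\mathsf s\le\|Lf\|\le3\eps$.
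\end{proof}

\subsection{Upper bounds from flows}
Given a flow $\theta$ and a vector field $u:\X\to\R^d$, define their mismatch $\xi_{x,y}=\theta_{x,y}-\sigma_{x,y}\cdot u(x)$ and the cost
\[
\B(\theta,u)=\gamma\|u\|^2+\|\nabla u\|_E^2+\|\xi\|_E^2+\frac1\gamma\sum_i\|\dv_i\xi\|^2+\sum_{i\ne j}\big\langle D_iu_j,(\gamma-\Q_i)^{-1}D_iu_j\big\rangle.
\]
Squared norms of $u$ and $\nabla u$ are summed over components. The cost is a non-negative quadratic form in $(\theta,u)$. By \eqref{eq:CS},
\begin{equation}\label{eq:simple}
\B(\theta,u)\le\gamma\|u\|^2+(1+2\bar R/\gamma)\big(\|\nabla u\|_E^2+\|\xi\|_E^2\big).
\end{equation}

\begin{theo}\label{thm:flow}
Let $\gamma>0$. Suppose that for each $g\in L^2_0(\pi)$ there is a pair $(\theta,u)$ with $\dv\theta=g$ and $\B(\theta,u)\le B\|g\|^2$. Then $\trel\lesssim B+\gamma^{-1}$.
\end{theo}

\begin{proof}
Take a real $f\in\sC\cap L^2_0$ with $\|f\|=1$, and put $\eps=\|Lf\|$, so that $\D(f)\le\eps$. Let $(\theta,u)$ correspond to $g=\Pi f$, and let $w=p\cdot u$. Then
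\[
Aw=\sum_{i,j}p_ip_jD_iu_j+\mu\cdot u.
\]
The flow $\delta_{x,y}=\frac12(\xi_{x,y}-\xi_{y,x})$ satisfies $\|\delta\|_E\le\|\xi\|_E$. From the definitions,
\[
\dv_i\xi=\dv_i\theta-\mu_iu_i,\qquad\dv_i\delta=\dv_i\xi-D_iu_i.
\]
Combining these relations gives
\begin{equation}\label{eq:identity}
g-Aw=\sum_i(1-p_i^2)\dv_i\xi+\sum_ip_i^2\dv_i\delta-\sum_{i\ne j}p_ip_jD_iu_j.
\end{equation}

Put $F_{ij}=(\gamma-\Q_i)^{-1}D_iu_j$. Then $D_iu_j=\gamma F_{ij}-\dv_i\nabla F_{ij}$ and
\[
\langle D_iu_j,F_{ij}\rangle=\gamma\|F_{ij}\|^2+\|\nabla F_{ij}\|_{E_i}^2.
\]
The right side of \eqref{eq:identity} equals $F+\sum_ip_i\dv_i\eta$, where
\[
F=\sum_i(1-p_i^2)\dv_i\xi-\gamma\sum_{i\ne j}p_ip_jF_{ij},\qquad
\eta=p_i\delta+\sum_{j\ne i}p_j\nabla F_{ij}\quad\text{on }E_i.
\]
Orthogonality of Hermite polynomials gives $\Pi F=0$ and $\gamma^{-1}\|F\|^2\lesssim\B(\theta,u)$. The cross terms in $[\eta]^2$ vanish by parity, so also $[\eta]^2\lesssim\B(\theta,u)$. By \eqref{eq:dual},
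\[
|\langle f,g-Aw\rangle|\lesssim\sqrt{\eps B}\,\|g\|.
\]

Next, $\|w\|^2=\|u\|^2\le B\|g\|^2/\gamma$ and $\D(w)\le\gamma\|u\|^2+\|\nabla u\|_E^2\le B\|g\|^2$. Hence
\[
|\langle f,Aw\rangle|=|\langle Lf,w\rangle+\D(f,w)|\le\big(\eps\sqrt{B/\gamma}+\sqrt{\eps B}\big)\|g\|.
\]
Since $\langle f,g\rangle=\|g\|^2$, setting $y=\eps(B+\gamma^{-1})$ we obtain
\[
1\le\|g\|+\|f-\Pi f\|\lesssim\sqrt y+y.
\]
Thus $y\gtrsim1$, that is, $\mathsf s^{-1}\lesssim B+\gamma^{-1}$. Proposition \ref{prop:flip} concludes the proof.
\end{proof}

\subsection{Lower bounds from test functions}

\begin{prop}\label{prop:lower}
Let $f\in\sC\cap L^2_0$ with $\|f\|=1$. Suppose that $Af=F_0+F_1+\sum_ip_i\dv_i\eta$, where $\eta$ is a flow and $\Pi F_1=0$. Set
\[
\Lambda=\D(f)+\|F_0\|+\gamma^{-1}\|F_1\|^2+[\eta]^2,
\]
omitting the third term if $F_1=0$. Then $\trel\gtrsim1/\Lambda$ and $\tmix\gtrsim1/(\Lambda\|f\|_\infty)$.
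\end{prop}

\begin{proof}
We may assume that the time in question is finite. Then $\psi=\int_0^\infty e^{tL}f\dd t$ solves $-L\psi=f$. Submultiplicativity gives $\|\psi\|\lesssim\trel$, respectively $\|\psi\|\lesssim\tmix\|f\|_\infty$. For $\phi\in\sC$, \eqref{eq:dual} gives
\[
\langle f,-L\phi\rangle=\D(f,\phi)+\langle Af,\phi\rangle\lesssim\sqrt{\Lambda\langle\phi,-L\phi\rangle}+\Lambda\|\phi\|.
\]
The inequality between the outer terms extends to the domain of $L$. At $\phi=\psi$ it yields $1\lesssim\sqrt{\Lambda\|\psi\|}+\Lambda\|\psi\|$.
\end{proof}

\section{Relaxation times: the lattice case}\label{sec:lattice}

Let $\X\subset\Z^d$ be a box with at least two points on each side. For nearest neighbours, let $\sigma_{x,y}=y-x$ and $\Q_{x,y}=G(\pi_y/\pi_x)$.

\begin{asmp}\label{as:lattice}
The balancing function satisfies $G(t)=tG(1/t)$ and $G(1)=1$, and is bounded and non-decreasing.
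\end{asmp}

Examples are $2t/(1+t)$ and $\min(1,t)$. As $G(t)/t$ is bounded and non-increasing, $G$ is Lipschitz and $\min(1,t)\le G(t)\lesssim\min(1,t)$. In particular $\bar R\lesssim1$. Testing with a function of $x_1$ shows that $\bar t\ge\|\Q_1\|^{-1}\gtrsim1$.

\subsection{Square-root speed-up}

\begin{theo}\label{thm:lattice}
Suppose Assumption \ref{as:lattice} holds. Then $\trel\gtrsim\sqrt{\bar t}$ for every target and every $\gamma\ge0$. For $0<\gamma\le1$,
\[
\trel\lesssim\gamma\bar t+\frac{1+\kappa\bar t}{\gamma}
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $d=1$ and $\pi_k^2\ge\pi_{k-1}\pi_{k+1}$ for all $k$. Here $\kappa=0$.
\item[(b)] $\pi_x=e^{-V(x)}$, where $V$ is $C^2$ on $\X+[-1,1]^d$ with $\|\nabla V\|_1\le1$, $\nabla^2V\succeq-\kappa_0I$ and $\|\nabla^2V\|_{\rm op}\le M$, for some $\kappa_0,M\ge0$. Here $\kappa=\kappa_0+d^2M^2$.
\end{enumerate}
In these cases, if $\kappa\bar t\le1$ then $\inf_\gamma\trel\asymp\sqrt{\bar t}$, with constants independent of $d$.
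\end{theo}

\begin{proof}
Let $f$ be a normalized eigenfunction of $-\Q$ with eigenvalue $1/\bar t$. Then $\D(f)\le1/\bar t$ and $\|Af\|^2=\sum_i\|D_if\|^2\lesssim1/\bar t$. Proposition \ref{prop:lower} with $F_0=Af$ gives the lower bound.

For the upper bound, fix $g\in L^2_0(\pi)$ with $\|g\|=1$. By Theorem \ref{thm:flow} and \eqref{eq:simple}, it suffices to find $(\theta,u)$ with
\begin{equation}\label{eq:goal}
\dv\theta=g,\qquad\|u\|^2\lesssim\bar t,\qquad\|\nabla u\|_E^2+\|\xi\|_E^2\lesssim1+\kappa\bar t.
\end{equation}

\emph{Case (a).} Take $\theta=\nabla\Q^{-1}g$, so that $\|\theta\|_E^2\le\bar t$. Write $\theta_k=\theta_{k,k+1}$ and $q_k^\pm=\Q_{k,k\pm1}$, all set to zero on absent edges. By log-concavity, $q_k^+$ is non-increasing and $q_k^-$ is non-decreasing. Squaring $g_k=q_k^+\theta_k-q_k^-\theta_{k-1}$ gives the Bochner identity (compare \cite{CDP})
\[
1=\sum_k\pi_kq_k^+q_k^-(\theta_k-\theta_{k-1})^2+\sum_k\pi_kq_k^+\big(q_k^+-q_{k+1}^++q_{k+1}^--q_k^-\big)\theta_k^2.
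\]
The second sum is non-negative, so the first is at most $1$.

Suppose that $q_k^++q_k^-\ge1/2$ for all $k$, and take
\[
u_k=\frac{q_k^+\theta_k+q_k^-\theta_{k-1}}{q_k^++q_k^-}.
\]
Then $\|u\|^2\le4\|\theta\|_E^2$ and
\[
\|\xi\|_E^2=\frac12\sum_k\pi_k\frac{q_k^+q_k^-}{q_k^++q_k^-}(\theta_k-\theta_{k-1})^2\le1.
\]
Since $|\nabla u|_{x,y}=|\xi_{x,y}+\xi_{y,x}|$, we get \eqref{eq:goal}. If instead $q_k^++q_k^-<1/2$ for some $k$, then $\pi$ at least halves with each step away from $k$. Cheeger's inequality gives $\bar t\lesssim1$, and $u=0$ satisfies \eqref{eq:goal}.

\emph{Case (b).} Let $\Omega_x=x+[-\frac12,\frac12]^d$, $\Omega=\bigcup_{x\in\X}\Omega_x$ and $\nu(\mathrm dz)=e^{-V(z)}\mathrm dz$. The gradient bound gives $e^{-V}\asymp\pi_x$ on $x+[-1,1]^d$, and $\Q_{x,y}\asymp1$ on edges.

For $\phi\in H^1(\Omega)$, let $\bar\phi(x)$ be its Lebesgue average on $\Omega_x$. Then
\[
(\bar\phi(x+e_j)-\bar\phi(x))^2\le\int_{\Omega_x\cup\Omega_{x+e_j}}(\partial_j\phi)^2.
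\]
Apply the dimension-free Poincar\'e inequality of the unit cube to $\phi-\bar\phi$, and that of $\Q$ to $\bar\phi$. This shows that the Poincar\'e constant of $\nu$ on $\Omega$ satisfies $C_P\lesssim1+\bar t\lesssim\bar t$.

Put $\tilde g=\pi_xg(x)/\nu(\Omega_x)$ on $\Omega_x$. Solve $\Delta\phi-\nabla V\cdot\nabla\phi=\tilde g$ on $\Omega$ with Neumann conditions, and let $b=\nabla\phi$. As $\Delta\phi\in L^2$, the cosine series of $\phi$ converges in $H^2$. For cosine polynomials, integration by parts produces no boundary terms. Bochner's formula therefore holds:
\[
\int\tilde g^2\dd\nu=\int\big(|\nabla b|^2+b\cdot\nabla^2V\,b\big)\dd\nu.
\]
Together with the energy estimate, it gives
\begin{equation}\label{eq:b}
\int|b|^2\dd\nu\lesssim C_P,\qquad\int|\nabla b|^2\dd\nu\lesssim1+\kappa_0C_P.
\end{equation}

For $\zeta\in[-\frac12,\frac12]^d$, let $\zeta^i$ be $\zeta$ with its $i$th coordinate replaced by $\frac12$. Define
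\[
\omega_i(z,\zeta)=\frac{e^{V(z)-V(z+\zeta^i)}}{G(e^{V(z)-V(z+e_i)})}.
\]
For $z$ in the convex hull of $\X$, we have $\omega_i\asymp1$ and $|\partial_{z_j}\omega_i|\lesssim\sqrt d\,M$. Integrating over the unit cube, set
\[
\theta_{x,x+e_i}=\int b_i(x+\zeta^i)\,\omega_i(x,\zeta)\dd\zeta,\qquad u_i(x)=\int b_i(x+\zeta)\,\omega_i(x,\zeta)\dd\zeta.
\]
Then $\pi_x\Q_{x,y}\theta_{x,y}$ is the flux of $e^{-V}b$ from $\Omega_x$ into $\Omega_y$. The divergence theorem gives $\dv\theta=g$. Moreover,
\begin{gather*}
u_i(x)^2\lesssim\int_{\Omega_x}b_i^2,\qquad\xi_{x,x+e_i}^2\lesssim\int_{\Omega_x}(\partial_ib_i)^2,\\
(u_i(x+e_j)-u_i(x))^2\lesssim\int_{\Omega_x\cup\Omega_{x+e_j}}\big((\partial_jb_i)^2+dM^2b_i^2\big),
\end{gather*}
and $\xi_{x+e_i,x}=u_i(x+e_i)-u_i(x)-\xi_{x,x+e_i}$. Multiplying by $\pi_x$, summing and using \eqref{eq:b} proves \eqref{eq:goal}.

The last claim follows by choosing $\gamma=\min(1,\bar t^{-1/2})$.
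\end{proof}

\begin{rmk}
In the infill setting of \cite[Theorem 5.2]{BGZ}, $V(x)=U(x/n)+{\rm const}$ on a box of radius $nR_n$, where $\nabla^2U$ is bounded and $1\ll R_n\ll n$. Fix a convex $U$. Case (b) applies for large $n$, with $\kappa=O(n^{-4})$. The flow above has $\|\theta\|_E^2\lesssim1+C_P$, so $\bar t\asymp1+C_P$. The Poincar\'e constant of a log-concave measure lies between the norm of its covariance and a constant times its trace \cite{KLS}. Hence $\bar t$ has order $n^2$, and the optimal relaxation time has order $n$.
\end{rmk}

\subsection{A Gaussian target with no speed-up}
For $d\ge2$, some condition beyond log-concavity is necessary.

\begin{theo}\label{thm:ridge}
Suppose Assumption \ref{as:lattice} holds and fix $a>0$. Let $\X=\{-3N,\dots,3N\}\times\{-N,\dots,N\}$ and $\pi_x\propto e^{-a(x_1-2x_2)^2}$. For large $N$, with constants depending on $a$ and $G$,
\[
\inf_{\gamma\ge0}\trel\gtrsim N^2\asymp\bar t.
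\]
\end{theo}

\begin{proof}
Write $s=x_1-2x_2$ and $\nu_s=e^{-as^2}$, so that $\pi_x\asymp\nu_s/N$.

\emph{The reversible chain.} The test function $x_2$ gives $\bar t\gtrsim N^2$. For the converse, let $\Delta_r$ denote the increments of a function $f$ along a row. For $s>0$ and $r\geq0$,
\[
\Big(\sum_{0\le j<s}\Delta_j\Big)^2\le\sum_{0\le j<s}2^{s-j}\Delta_j^2,\qquad\sum_{j>r}2^{j-r}\nu_j\lesssim\nu_{r+1}.
\]
With the symmetric bounds for $s<0$, these give $\E_\pi(f(x)-f(2x_2,x_2))^2\lesssim\|\nabla f\|_E^2$. The points $(2x_2,x_2)$ lie on a staircase path with $O(N)$ edges of conductance $\asymp1/N$. Hence $(f(2x_2,x_2)-f(0,0))^2\lesssim N^2\|\nabla f\|_E^2$, and $\bar t\lesssim N^2$.

\emph{A corrector.} We first work on all of $\Z^2$ with weights $\nu_s$. There $\mu_1,\mu_2$ depend only on $s$. We claim that the functions
\[
\mu_1,\qquad\mu_2\mathbf 1_{s\text{ even}},\qquad\mu_2\mathbf 1_{s\text{ odd}}
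\]
are linearly independent. As $s\to+\infty$, $\mu_1\to-G(\infty)$ and $\mu_2\to G(\infty)$. A non-trivial relation would therefore force $\mu_1+\mu_2\equiv0$. The function $\mathsf G(v,w)=wG(v/w)$ is symmetric and non-decreasing in each variable. Telescoping gives
\[
\sum_{s\le1}\nu_s(\mu_1+\mu_2)=\mathsf G(\nu_1,\nu_2)-\mathsf G(\nu_0,\nu_2)-\mathsf G(\nu_1,\nu_3)<0,
\]
which proves the claim.

Along a horizontal line $s$ ranges over $\Z$, and along a vertical line it ranges over one parity class. For finitely supported $\chi(s)$, the sum of $\nu D_i\chi$ over a line in direction $i$ equals the sum of $-\nu\mu_i\chi$. By the claim, we can choose $\chi$ so that $q_i:=D_i(x_2+\chi)$ satisfies $\sum\nu q_i=0$ on every line in direction $i$, for $i=1,2$. Define a flow $\eta^0$ by
\[
\nu(x)\Q_{x,x+e_i}\eta^0_{x,x+e_i}=\sum_{n\ge0}(\nu q_i)(x-ne_i)=-\sum_{n\ge1}(\nu q_i)(x+ne_i).
\]
Then $\dv_i\eta^0=q_i$. The sum that runs away from $s=0$ is $O(\min\{\nu(x),\nu(x+e_i)\})$, because $q_i$ is bounded. Thus $\eta^0$ is bounded.

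\emph{The test function.} Fix a non-zero $\varphi\in C_c^\infty(-1,1)$. On the box, set
\[
f(x)=\varphi\Big(\frac{x_2}N\Big)+\frac1N\varphi'\Big(\frac{x_2}N\Big)\chi(s),\qquad
\eta_{x,y}=\frac1N\varphi'\Big(\frac{x_2+y_2}{2N}\Big)\eta^0_{x,y}.
\]
Then $\var f\asymp1$ and $\D(f)+[\eta]^2\lesssim N^{-2}$. For $|x_1|<3N$, both $D_if$ and $\dv_i\eta$ equal $N^{-1}\varphi'(x_2/N)q_i+O(N^{-2})$. On the set $|x_1|=3N$, which has mass $O(e^{-aN^2})$, both are bounded. Hence
\[
\Big\|Af-\sum_ip_i\dv_i\eta\Big\|\lesssim N^{-2}.
\]
After centring and normalizing $f$, Proposition \ref{prop:lower} applies with $F_1=0$ and $\Lambda\lesssim N^{-2}$.
\end{proof}

\section{Relaxation, scaling limit and mixing: the hypercube case}\label{sec:cube}

Table \ref{tab} compares the results of this section with the conjectures of \cite{BGZ}. Throughout, $m$ is sufficiently large.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
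\begin{tabular}{|l|c|c|c|c|}
\hline
Momentum & Conjectured in \cite{BGZ} & $\inf_\gamma\trel$ & Attained at & $\tmix$ at this rate\\\hline
Scalar & $O(m)$ & $\Theta(m)$ & $\gamma\asymp m^{-1}$ & $\Theta(m\log m)$\\\hline
One per coordinate & $O(m^{3/2})$ & $\Theta(m^{3/2})$ & $\gamma\asymp m^{-3/2}$ & $\Theta(m^{3/2}\log m)$\\\hline
\end{tabular}
\caption{Convergence times on the constrained hypercube.}\label{tab}
\end{table}

\subsection{Background}
The target in \cite[Section 6]{BGZ} lives on $\{0,1\}^{3m}$, with $m$ coordinates frozen at $0$ and $m$ frozen at $1$. We identify its support with $\X=\{0,1\}^m$ and write $k=|x|$, $z=k/m$. Then
\[
\pi_x=\frac1{m+1}\binom mk^{-1}.
\]
The directions are either $\sigma_{x,y}=|y|-|x|$, with $d=1$, or $\sigma_{x,y}=y-x$, with $d=m$. We omit the momenta of the frozen coordinates. They belong to no edge, and keeping them changes none of the bounds below. Set
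\[
T=m\sqrt d.
\]

\begin{asmp}\label{as:cube}
The balancing function $G$ is bounded and $C^2$, with bounded first and second derivatives. Moreover, $G(t)\gtrsim\min(1,t)$.
\end{asmp}

The first sentence is the assumption on $G$ in \cite{BGZ}. The second is a non-degeneracy condition, which is not used in Section \ref{sec:limit}. Both hold for $G(t)=2t/(1+t)$.

Two generators $\Q$ are considered in \cite{BGZ}. For both, the total rate from level $k$ to level $k+1$, and also from $k+1$ to $k$, is
\[
a_k=\mathsf G\Big(\alpha\big(\tfrac{k+1}m\big),\alpha\big(\tfrac{m-k}m\big)\Big),\qquad\mathsf G(v,w)=wG(v/w)=vG(w/v).
\]
Here $\alpha(t)=t/3$ for the locally-balanced generator and $\alpha(t)=t/(1+t)$ for the stratified one. Note that $a_{-1}=a_m=0$.

Let $h(z)=\mathsf G(\alpha(z),\alpha(1-z))$. The two formulas for $\mathsf G$ show that its gradient is locally Lipschitz on $[0,\infty)^2\setminus\{0\}$. Hence $h'$ is Lipschitz and, uniformly in $0\le k\le m$,
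\begin{equation}\label{eq:a}
a_k=h(z)+O(m^{-1}),\qquad m(a_k-a_{k-1})=h'(z)+O(m^{-1}),\qquad a_k\asymp\frac{(k+1)(m-k)}{m^2}.
\end{equation}
Only the last lower bound uses non-degeneracy.

Let $l_i=k-x_i$, and let $n_i$ be the number of coordinates equal to $x_i$. Under $\Q$, coordinate $i$ flips at rate
\[
r_i=a_{l_i}/n_i\lesssim1/m.
\]
Write $\partial_if=f|_{x_i=1}-f|_{x_i=0}$. When $d=m$, we have $\mu_i=(1-2x_i)r_i$, $\Q_if=\mu_i\partial_if$ and $D_if=\frac12r_i\partial_if$. Checking the two values of $x_i$ gives
\begin{equation}\label{eq:split}
D_if=\frac{a_{l_i}}{m+1}\partial_if+\Q_i(\zeta_if),\qquad\zeta_i=\frac{l_i+1}{m+1}-\frac12.
\end{equation}
Neither $\zeta_i$ nor the first term depends on $x_i$. The first term therefore lies in the kernel of $\Q_i$, and
\begin{equation}\label{eq:res}
\langle D_if,(\gamma-\Q_i)^{-1}D_if\rangle\le\frac{\|a_{l_i}\partial_if\|^2}{\gamma m^2}+\|\nabla f\|_{E_i}^2.
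\end{equation}

\subsection{Relaxation time}

\begin{theo}\label{thm:cube}
Suppose Assumption \ref{as:cube} holds and let $d\in\{1,m\}$. Set $B_\gamma=\gamma^{-1}+\min\{\gamma T^2,m^2\}$. For every $\gamma\ge0$,
\[
\min\{B_\gamma,m^2\}\lesssim\trel\lesssim B_\gamma.
\]
In particular, $\trel\asymp B_\gamma$ for $\gamma\ge m^{-2}$. The infimum of $\trel$ over $\gamma$ has order $T$, and this order is attained exactly when $\gamma\asymp1/T$.
\end{theo}

\begin{proof}
For the upper bound we apply Theorem \ref{thm:flow}. Since $\B$ is a non-negative quadratic form, we may treat separately functions centred on every level $\{|x|=k\}$ and functions of $k$. In both cases we normalize $\|g\|=1$.

\emph{Step 1: functions centred on every level.} The Bernoulli--Laplace chain, which exchanges each pair of unequal coordinates at rate one, has spectral gap $m$ on each level $0<k<m$ \cite{DS}. Denote the exchanged state by $x^{ij}$. Passing through $x-e_i$ and using the symmetry between $x$ and $x^{ij}$, we get
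\[
\var(f\mid k)\le\frac1{2m}\E\Big[\sum_{x_i=1,\,x_j=0}(f(x^{ij})-f(x))^2\Bigm|k\Big]\le\frac{2(m-k)}m\E\Big[\sum_{x_i=1}(\partial_if)^2\Bigm|k\Big].
\]
When $x_i=1$, \eqref{eq:a} gives $r_i\gtrsim(m-k)/m^2$. Thus $\E\var(f\mid k)\lesssim m\|\nabla f\|_E^2$. By duality, $\theta=\nabla\Q^{-1}g$ satisfies $\|\theta\|_E^2\lesssim m$.

Take $u=0$. The sum $\sum_i\|\dv_i\theta\|^2$ equals $1$ if $d=1$. It is $O(1)$ if $d=m$, by \eqref{eq:CS} with $\bar R\lesssim1/m$. Hence $\B\lesssim m+\gamma^{-1}\lesssim B_\gamma$.

\emph{Step 2: the flow for $g=g_k$.} For $0\le l<m$, put
\[
J_l=\sum_{j\le l}g_j=-\sum_{j>l}g_j,\qquad\theta_l=J_l/a_l.
\]
Set $g_j$ and $\theta_j$ to zero outside their ranges. The flow equal to $\theta_l$ on all edges from level $l$ to level $l+1$ has divergence $g$. By \eqref{eq:a},
\[
|\theta_l|\lesssim m\Big(\frac{|J_l|}{l+1}+\frac{|J_l|}{m-l}\Big).
\]
Hardy's inequality, applied from each end, gives $\sum_l\theta_l^2\lesssim m^2\sum_kg_k^2$. Consequently
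\[
\Gamma_k:=\sum_{|j-k|\le2}\big(|g_j|+|\theta_j|/m\big)\quad\text{satisfies}\quad\E_\pi\Gamma_k^2\lesssim1.
\]
As in Step 1, the choice $u=0$ costs $O(m^2+d/\gamma)$. This is $O(B_\gamma)$ when $\gamma T^2\ge m^2$. Since $T\le\gamma T^2+\gamma^{-1}$, it remains to find $u$ with
\begin{equation}\label{eq:target}
\B(\theta,u)\lesssim\gamma T^2+T+\gamma^{-1}.
\end{equation}

\emph{Step 3: the field for $d=1$.} Take $u(x)=\theta_k$, so that $\|u\|^2\lesssim m^2$. For $0\le l<m$,
\[
a_l|\theta_{l+1}-\theta_l|=|g_{l+1}-(a_{l+1}-a_l)\theta_{l+1}|\lesssim\Gamma_l.
\]
The mismatch $\xi$ vanishes on upward edges and equals $\theta_k-\theta_{k-1}$ on downward edges from level $k$. Hence $\|\dv\xi\|^2\lesssim1$. As $a_l\gtrsim1/m$, also $\|\xi\|_E^2\le\|\nabla u\|_E^2\lesssim m$. This proves \eqref{eq:target}.

\emph{Step 4: the field for $d=m$.} We damp the components whose flip rate is below $1/T$:
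\[
u_j(x)=\frac{Tr_j}{1+Tr_j}\,\theta_{l_j}=\frac{J_{l_j}}{a_{l_j}+n_j/T}.
\]
Since $|u_j|\le m\Gamma_k$, we have $\|u\|^2\lesssim m^3=T^2$. On the edge from $x$ that flips coordinate $j$, the mismatch $\xi_j$ has modulus $|\theta_{l_j}|/(1+Tr_j)$. Therefore
\begin{equation}\label{eq:diag}
\sum_j(\dv_j\xi)^2=\sum_jr_j^2\xi_j^2\le\frac{m^3\Gamma_k^2}{T^2}=\Gamma_k^2,\qquad\sum_jr_j\xi_j^2\le\frac{m^3\Gamma_k^2}T=T\Gamma_k^2.
\end{equation}
On $E_j$ we have $|\nabla u_j|_{x,y}=|\xi_{x,y}+\xi_{y,x}|$, so also $\sum_j\|\nabla u_j\|_{E_j}^2\lesssim T$.

Now let $i\ne j$. Flipping coordinate $i$ changes $J_{l_j}$ by at most $\Gamma_k$, and the denominator $a_{l_j}+n_j/T$ by $O(1/m)$. The new value of $u_j$ has modulus at most $m\Gamma_k$. Hence
\[
|\partial_iu_j(x)|\lesssim\frac{\Gamma_k}{a_{l_j}+n_j/T}.
\]
By \eqref{eq:a}, $a_{l_i}\le\sum_{i'}r_{i'}=a_k+a_{k-1}\lesssim a_{l_j}$. Also $\sum_j1/n_j\le2$. It follows that
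\begin{equation}\label{eq:off}
\sum_{i\ne j}r_i(\partial_iu_j)^2\lesssim\Gamma_k^2\sum_j\frac{a_{l_j}}{(a_{l_j}+n_j/T)^2}\lesssim T\Gamma_k^2,\qquad\frac1{m^2}\sum_{i\ne j}(a_{l_i}\partial_iu_j)^2\lesssim\Gamma_k^2.
\end{equation}
Taking expectations in \eqref{eq:diag} and \eqref{eq:off} and using \eqref{eq:res} proves \eqref{eq:target}.

\emph{Step 5: lower bounds.} We apply Proposition \ref{prop:lower} to two functions with variance of order one. First let $f=z-\frac12$. Then $\D(f)\lesssim m^{-2}$, $\Pi Af=0$ and $\|Af\|^2=\sum_i\|D_iz\|^2\lesssim T^{-2}$. Taking $F_1=Af$ gives
\begin{equation}\label{eq:low1}
\min\{\trel,\tmix\}\gtrsim\min\{\gamma T^2,m^2\}.
\end{equation}

Next let $W=d^{-1/2}\sum_ip_i$, and let $f$ be the centred version of $h(z)e^{-W^2/2}$. Then $\D(f)\lesssim\gamma+m^{-2}$. Since $\sum_i\mu_i=a_k-a_{k-1}$, \eqref{eq:a} gives
\[
Af=e^{-W^2/2}\Big(\sum_ip_iD_ih-\frac WT\big(hh'+O(m^{-1})\big)\Big).
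\]
For $d=1$, we have $D_1h=hh'/m+O(m^{-2})$. For $d=m$, \eqref{eq:split} gives
\[
D_ih=hh'/m^2+O(m^{-3})+\dv_i(\zeta_i\nabla h).
\]
The error terms depend only on $x$, and in both cases the terms in $hh'$ cancel. Thus $Af=F_0+\sum_ip_i\dv_i\eta$ with $\|F_0\|\lesssim m^{-2}$. Here $\eta=0$ if $d=1$, and $\eta=e^{-W^2/2}\zeta_i\nabla h$ on $E_i$ if $d=m$. As $[\eta]^2\lesssim m^{-2}$, we get $\trel\gtrsim(\gamma+m^{-2})^{-1}$. With \eqref{eq:low1}, this completes the proof.
\end{proof}

\begin{rmk}
For $d=m$ the refreshment rate has to be rescaled along with time. The rate $\gamma=1/m$, quoted for the experiments in \cite[Figure 1]{BGZ}, gives a relaxation time of order $m^2$.
\end{rmk}

\begin{rmk}
The skew-reversible Metropolis--Hastings chain is indeed no faster than diffusive, as \cite[Table 1]{BGZ} predicts. It proposes a uniform neighbour in $\{0,1\}^{3m}$ in the current direction $v=\pm1$, and reverses $v$ upon rejection. It moves with probability $a_k$ if $v=1$ and $a_{k-1}$ if $v=-1$, where now $\mathsf G=\min$ and $\alpha(t)=t/(1+t)$. These numbers are at most $1/2$ and have increments $O(1/m)$. So $k+va_k/(2-2a_k)$ has bounded steps and drift $O(1/m)$. Thus $\E(k_t-k_0)^2\lesssim t+t^2/m^2$, and mixing takes $\Omega(m^2)$ steps.
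\end{rmk}

\subsection{Scaling limit with multi-dimensional momentum}\label{sec:limit}
Here $d=m$, $T=m^{3/2}$ and $\rho=\rho_1^{\otimes m}$. We write $z_t=|X_t|/m$ and $W_t=m^{-1/2}\sum_iP_{t,i}$.

\begin{asmp}\label{as:rho}
The density $\rho_1=e^{-K}$ has mean zero and finite variance $v$. The function $K$ is locally Lipschitz, with $K'\in L^2(\rho_1)$.
\end{asmp}

This includes Gaussian and Laplace momenta.

\begin{theo}\label{thm:limit}
Suppose Assumptions \ref{as:cube} and \ref{as:rho} hold. Fix $\gamma_0\ge0$, let $\gamma=\gamma_0/T$, and start the process from $\hat\pi$. Then $(z_{Tt},W_{Tt})_{t\ge0}$ converges weakly in the Skorokhod topology to the following process $(Z,\mathcal W)$. Its initial law is $\mathcal U([0,1])\otimes\mathcal N(0,v)$, it follows
\begin{equation}\label{eq:ode}
\dot Z=h(Z)\,\mathcal W/v,\qquad\dot{\mathcal W}=h'(Z),
\end{equation}
and $\mathcal W$ is resampled from $\mathcal N(0,v)$ at rate $\gamma_0$.
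\end{theo}

This is the limit found in \cite[Theorem 6.3]{BGZ} for a scalar Gaussian momentum. It is Gaussian whatever the choice of $\rho_1$. The proof rests on an averaging estimate.

\begin{lm}\label{lm:avg}
Let $\tau:\R\to\R$ be Lipschitz with compact support. If $\rho_1$ is standard Gaussian, $\tau\equiv1$ is also allowed. Put
\[
\bar\tau=\int\tau\dd\rho_1,\qquad F=\tau K'-\tau',\qquad W^F=m^{-1/2}\sum_iF(p_i).
\]
For the stationary process with $\gamma\le m^{-5/4}$, and for $t\ge1$ and $0<\eps\le1$,
\[
\PP\Big(\sup_{s\le t}\Big|\bar\tau(z_s-z_0)-\frac1T\int_0^sh(z_r)W^F_r\dd r\Big|>\eps\Big)\lesssim\frac t{m^{7/4}\eps^4}.
\]
The constant depends on $G$, $\rho_1$ and $\tau$.
\end{lm}

\begin{proof}
Checking the two values of $x_i$ gives
\[
\tfrac12r_i=\frac{a_{l_i}}m+(z-\tfrac12)\mu_i,\qquad(x_i-z)\mu_i=-\frac{a_{l_i}}m+(1-2z)\mu_i,
\]
and
\[
L^Hx_i=\tfrac12r_iK'(p_i)+\tfrac12\mu_i|K'(p_i)|.
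\]
Let $\chi_0,\chi_1$ be the $\rho_1$-centred functions with
\[
\chi_0'=\tfrac12\tau(|K'|-K')+\tau',\qquad\chi_1'=\tau K'-2\tau'.
\]
They are bounded, or of quadratic growth in the Gaussian case $\tau\equiv1$. Define
\[
S=\frac1m\sum_i\big(\tau(p_i)-\bar\tau+\chi_1(p_i)\big),\qquad Y=\frac1m\sum_i\big(x_i\tau(p_i)-\chi_0(p_i)\big)-zS.
\]
Then
\[
L^HY=\frac1m\sum_i\Big(\tau(p_i)L^Hx_i+\mu_i\big((x_i-z)\tau'-\chi_0'-z\chi_1'\big)(p_i)\Big)-S\,L^Hz.
\]
After substituting the three identities above, all multiples of $\mu_i$ cancel. We are left with
\begin{equation}\label{eq:corr}
L^HY=\frac1{m^2}\sum_ia_{l_i}F(p_i)-S\,L^Hz.
\end{equation}

Conditionally on $x$, both $S$ and
\[
\Xi:=Y-\bar\tau z=\frac1m\sum_i\big((x_i-z)(\tau(p_i)-\bar\tau)-\chi_0(p_i)-z\chi_1(p_i)\big)
\]
are averages of independent centred variables. So $\Pi\Xi=0$ and $\|S\|_{L^4}+\|\Xi\|_{L^4}\lesssim m^{-1/2}$. The functions $K'$ and $F=-(\tau\rho_1)'/\rho_1$ are also centred. Given $x$, the variable $L^Hz$ has mean
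\[
\frac{a_k-a_{k-1}}{2m}\,\E|K'|=O(m^{-2})
\]
and variance $O(m^{-3})$. Since $a_{l_i}=h(z)+O(1/m)$ and $LY=L^HY-\gamma\Xi$, \eqref{eq:corr} yields
\begin{equation}\label{eq:drift}
\|LY-T^{-1}h(z)W^F\|_{L^1}\lesssim m^{-2}+\gamma m^{-1/2}\lesssim m^{-7/4}.
\end{equation}
Using $|L^Hz|\lesssim m^{-2}\sum_i|K'(p_i)|$, we also get $\|L\Xi\|\lesssim1/m$.

A flip of coordinate $i$ has rate $O(|K'(p_i)|/m)$. It changes $z$ by $\pm1/m$ and $Y$ by $\pm(\tau(p_i)-S)/m$. Refreshments contribute $2\gamma\|\Xi\|^2$ to the expected quadratic variation per unit time. Hence the Dynkin martingales of $Y$ and $\Xi$ have variance $O(t/m^2)$ at time $t$. By \eqref{eq:drift} and Doob's inequality, the lemma holds with $Y_s-Y_0$ in place of $\bar\tau(z_s-z_0)$.

It remains to control $\Xi$. Dynkin's formula and Doob's inequality give $\E\sup_{s\le1}|\Xi_s-\Xi_0|^2\lesssim m^{-2}$, and we know that $\E\Xi_0^4\lesssim m^{-2}$. By stationarity and a union bound over unit time intervals,
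\[
\PP\big(\sup_{s\le t}|\Xi_s|>\eps\big)\lesssim tm^{-2}\eps^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
As $\tau$ ranges over compactly supported Lipschitz functions, the functions $F=-(\tau\rho_1)'/\rho_1$ are dense in $L^2_0(\rho_1)$. Indeed, a function orthogonal to all of them has zero distributional derivative. As $F\to p$ in $L^2(\rho_1)$, we have $\bar\tau=\int pF\dd\rho_1\to v$. So
\[
\E|W^F/\bar\tau-W/v|\le\|F/\bar\tau-p/v\|_{L^2(\rho_1)}
\]
can be made arbitrarily small, uniformly in $m$. With Lemma \ref{lm:avg} and stationarity, this shows that
\[
z_{Tt}-z_0-\int_0^th(z_{Ts})\,W_{Ts}/v\dd s\longrightarrow0
\]
in probability, locally uniformly in $t$. Between refreshments, \eqref{eq:a} gives
\begin{equation}\label{eq:W}
\frac{\mathrm d}{\mathrm dt}W_{Tt}=m(a_k-a_{k-1})=h'(z_{Tt})+O(1/m).
\end{equation}

Let $(Z^m,\mathcal W^m)$ solve \eqref{eq:ode} with the same initial value, refreshment times and refreshed values as $(z_{Tt},W_{Tt})$. The supremum of $|\mathcal W^m|$ on a bounded interval is tight, and $h,h'$ are Lipschitz. By Gronwall's lemma, the difference between the two processes tends to zero in probability, locally uniformly.

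The initial and refreshed values of $W$ are i.i.d.\ and asymptotically $\mathcal N(0,v)$. They are independent of the refreshment times and of $z_0$, which is asymptotically uniform. For fixed refreshment times, the solution of \eqref{eq:ode} depends continuously on these data. Hence $(Z^m,\mathcal W^m)$ converges weakly to $(Z,\mathcal W)$.
\end{proof}

\subsection{Mixing time in total variation}
We return to Gaussian momenta. If $\gamma\asymp1/T$ and the initial density is bounded in $L^2(\hat\pi)$, Theorem \ref{thm:cube} gives total variation mixing in time $O(T)$. From the worst initial state, no refreshment rate achieves this.

\begin{theo}\label{thm:tv}
Suppose Assumption \ref{as:cube} holds, and let $\gamma\ge0$.
\begin{enumerate}
\item[(a)] For $d\in\{1,m\}$, $\tmix\lesssim B_\gamma\log m$.
\item[(b)] For $d=1$, $\tmix\gtrsim m\log m$.
\item[(c)] For $d=m$, $\tmix\gtrsim T\max\{\sqrt{\log m},\ \min(1,\gamma T)\log m\}$.
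\end{enumerate}
In particular, $\tmix\asymp T\log m$ in both cases when $\gamma\asymp1/T$.
\end{theo}

\begin{proof}
\emph{Part (a).} Let $\gamma>0$. After waiting for one refreshment, we may start from $\delta_x\otimes\rho$. Suppose that $x_i\ne x_j$. Exchanging the labels $i$ and $j$ along a trajectory gives a trajectory started from $\delta_{x^{ij}}\otimes\rho$. The two can be merged at the first refreshment at which $X_{t,i}=X_{t,j}$. Let $\mathcal K_t$ be the semigroup killed at this time.

Since $\pi(x_i=x_j)=2/3$, the stationary process is killed before time $1/\gamma$ with probability at least $\frac23(1-e^{-1})>0.4$. For $f\ge0$, Cauchy--Schwarz then gives $\hat\pi(\mathcal K_{1/\gamma}f)\le\sqrt{0.6}\,\|f\|$. With $t_0=3\trel+1/\gamma$, we have $\mathcal K_{t_0}f\le e^{3\trel L}\mathcal K_{1/\gamma}f$. Hence
\[
\|\mathcal K_{t_0}\|\le\sqrt{0.6}+e^{-3}<0.9.
\]

The survival probability from $\delta_x\otimes\rho$ is unchanged by permutations of $x$ that fix $i$ and $j$. The orbit of $x$ under them has mass
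\[
\frac{k(m-k)}{(m+1)m(m-1)}\ge\frac1{m(m+1)}.
\]
So the probability of not merging by time $nt_0$ is at most $m(m+1)\,0.9^n$.

Two states on the same level are at most $m$ exchanges apart. The uniform law on a level has density at most $m+1$ with respect to $\pi$. The distance to $\hat\pi$ at time $nt_0$ is therefore at most $m^2(m+1)\,0.9^n+(m+1)e^{-n}$. Since $t_0\lesssim B_\gamma$, (a) follows.

\emph{Part (b).} Run the process in stationarity and put $Y_t=\sum_i(X_{0,i}-z_0)X_{t,i}$. Let $\mathcal F$ be generated by $X_0$ and the whole path of $(|X|,P)$. Given $\mathcal F$, each jump flips a uniformly chosen coordinate among $n$ candidates, where $n=m-k$ for an upward jump and $n=k$ for a downward one. The increment of $Y$ has modulus at most $1$ and conditional mean $-Y/n$. If $N_t$ is the number of jumps up to time $t$, then
\[
\E[Y_t\mid\mathcal F]=mz_0(1-z_0)\prod_{\rm jumps}(1-1/n),\qquad\var(Y_t\mid\mathcal F)\le N_t.
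\]
By stationarity and $r_i\lesssim1/m$, we have $\E N_t\lesssim t$ and $\E\sum_{\rm jumps}1/n\lesssim t/m$. The expected number of jumps with $n=1$ is $O(t/m^2)$.

Take $t=\eps m\log m$ with $\eps$ a small constant. By Markov's inequality, $\E[Y_t\mid\mathcal F]\ge m^{3/4}$ with probability at least $0.9$. Chebyshev's inequality then gives $\PP(Y_t\ge m^{2/3})\ge0.8$. If $(X_0,X_t)$ had law $\pi\otimes\pi$, we would have $\E Y_t^2\le m$, and this probability would tend to zero. Hence $\tmix\ge t$.

\emph{Part (c).} If $\gamma>m^{-5/4}$, then \eqref{eq:low1} gives $\tmix\gtrsim m^{7/4}$, which suffices. Otherwise, let $t$ be the claimed bound multiplied by a small constant $\eps$, and put $\beta=m^{-1/24}$. Condition the stationary process on $\{z_0\le\beta\}$, an event of probability at least $\beta/2$.

Apply Lemma \ref{lm:avg} with $\tau\equiv1$ and tolerance $\beta$. The exceptional event has conditional probability $O(tm^{-7/4}\beta^{-5})=o(1)$. Outside it, $h(z)\lesssim z$ and Gronwall's lemma give
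\[
z_t\le2\beta e^{CI},\qquad I=\frac1T\int_0^t|W_s|\dd s.
\]
The initial and refreshed values of $W$ are standard Gaussian and independent of $X_0$. By \eqref{eq:W}, $|\dot W|\lesssim1/T$ between refreshments. Thus
\[
\E[I\mid X_0]\lesssim\frac tT\Big(1+\frac{\min(t,1/\gamma)}T\Big)\lesssim\eps\log m.
\]
For small $\eps$, it follows that $z_t\le2\sqrt\beta$ with conditional probability at least $0.8$. This event has vanishing probability under $\pi$, so $\tmix\ge t$.
\end{proof}

\section{Conclusion}

\subsection{Summary}
On the constrained hypercube, the time scales proposed in \cite{BGZ} are the optimal relaxation times of the full process, and the conjectured scaling limit holds. Worst-case total variation mixing is slower by a logarithmic correction. On lattices, the square-root speed-up holds for log-concave targets in dimension one and on fine grids. It can disappear entirely when a slow direction is oblique to a grid of fixed spacing.

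\subsection{Future research directions}
The following points are not settled here.
\begin{itemize}
\item For $d=m$, Theorem \ref{thm:tv} only places $\inf_\gamma\tmix$ between the orders $m^{3/2}\sqrt{\log m}$ and $m^{3/2}\log m$.
\item The conditions on the grid in Theorem \ref{thm:lattice}(b) are sufficient. We have not found the threshold that separates them from the regime of Theorem \ref{thm:ridge}.
\item Our relaxation bounds use Gaussian momenta and coordinate directions. They do not cover the permutation sampler of \cite{BGZ}.
\end{itemize}

\end{document}
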